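\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ar}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Short proofs on proper classes that become sets]{Short proofs on the forcing theorem, and on proper classes that become sets}
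\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Holy, Krapf and Schlicht on class forcing over models without the power set axiom. The first says that a certain forcing, which turns the reals of the ground model into a set, does not satisfy the forcing theorem. We prove it by writing down names for hereditarily finite sets. The second characterizes pretameness by the property of densely not turning proper classes into sets. We prove it by one recursion that builds antichains, and we remove the forcing theorem from its hypotheses. We also derive their three sufficient conditions for the forcing theorem from a single criterion, and show that none of them lets a proper class become a set.
\end{abstract}

\maketitle

\section{Introduction}

A notion of class forcing need not satisfy the forcing theorem (see \cite{HKLNS}). In \cite{HKS}, Holy, Krapf and Schlicht give three combinatorial conditions that guarantee it, and show that none of them allows a proper class of the ground model to become a set. Their paper culminates in two theorems on this phenomenon.\footnote{Numbered references to \cite{HKS} and \cite{Pretame} follow the arXiv versions.} By \cite[Theorem 7.2]{HKS}, over a model of $\ZF^-$ in which all sets are countable, a certain product $\QQ$ that turns the reals into a set fails to satisfy the forcing theorem. By \cite[Theorem 7.4]{HKS}, over a model of $\GBC^-$ with a largest cardinal, a forcing that satisfies the forcing theorem is pretame exactly if it densely does not turn proper classes into sets. Our main purpose is to give simpler proofs of these two results, which are Theorems \ref{thm:failure} and \ref{thm:pretame} below.

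The original proof of the first theorem translates second-order arithmetic into an infinitary forcing language, invokes the uniform forcing theorem for that language from \cite[Lemma 5.2]{HKLNS}, and verifies the translation by induction. We observe instead that the truth value of a sentence can be read off from one hereditarily finite set, and that this set has an obvious $\QQ$-name.

The original proof of the second theorem obtains a class name for a surjection onto the ordinals from \cite[Lemma 2.7]{Pretame}, and uses Stanley's theorem that pretameness implies the forcing theorem. We pass directly from a failure of pretameness to the required name, without using a forcing relation. The theorem as stated in \cite{HKS} then follows from Lemmata \ref{lem:subst}, \ref{lem:collect}, \ref{lem:proper} and \ref{lem:nonpretame} alone. We include a short proof of Stanley's theorem as well, which lets us drop the hypothesis that the forcing theorem holds.

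We also reprove the three sufficient conditions. In each case, equality of names is first-order definable from the generic filter, and this implies the forcing theorem. In particular, the diagonal constructions of generic filters in \cite[Lemmata 3.6 and 4.7]{HKS} are not needed. Throughout, we take for granted only the basic theory of set forcing and of dense embeddings, the coding of hereditarily countable sets by reals, and Tarski's theorem on the undefinability of truth.

\section{Basic Definitions and Notation}

Our setting is that of \cite{HKS}. The theory $\GB^-$ is G\"odel-Bernays set theory without choice and power set, but with Collection. The theory $\GBC^-$ adds a global well-order whose initial segments are sets. We fix a countable transitive model $\MM=\langle M,\C\rangle$ of $\GB^-$. Its \emph{sets} are the elements of $M$, its \emph{classes} are the elements of $\C$, and its \emph{proper classes} are the elements of $\C\setminus M$. Families of classes are always coded by a single class.

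A \emph{notion of class forcing} is a partial order $\PP\in\C$, not necessarily separative, with a weakest condition $\one$. A filter is \emph{generic} if it meets all dense classes. By countability, every condition lies in a generic filter. For $W\subseteq\PP$, let $W^\perp$ consist of the conditions that are incompatible with all elements of $W$. If $W\in\C$, then $W\cup W^\perp$ is predense, so a generic filter meets exactly one of $W$ and $W^\perp$.

Names $\sigma\in M$, class names $\Gamma\in\C$, their values, and $M[G]$ are defined as usual. We write $\tc(\sigma)$ for the set of conditions that occur hereditarily in $\sigma$. A condition $p$ \emph{forces} a statement if that statement holds for all generic filters containing $p$. The \emph{definability lemma} for a formula $\varphi$ says that $\{\langle p,\vec\sigma\rangle\mid p\Vdash\varphi(\vec\sigma)\}\in\C$. The \emph{truth lemma} says that each instance of $\varphi$ that holds in $M[G]$ is forced by an element of $G$. The \emph{forcing theorem} asserts both for every first-order formula with class name parameters. It holds for set forcings $\Ss\in M$, with a definition of $\Vdash_\Ss$ that is uniform in $\Ss$.

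A \emph{dense embedding} $\pi\colon\PP\to\PP'$ is a map in $\C$ that preserves order and incompatibility and has dense range. If $H$ is $\PP'$-generic, then $G=\pi^{-1}[H]$ is $\PP$-generic, and $H$ is the upward closure of $\pi[G]$ (see \cite[Chapter VII, \S7]{Kunen}; the proof for classes is the same).

\begin{definition}
Let $\PP$ be a notion of class forcing.
\begin{enumerate}
\item $\PP$ is \emph{pretame} if, given $p\in\PP$ and dense classes $\langle D_i\mid i\in I\rangle$ with $I\in M$, one can find $q\le p$ and $\langle d_i\mid i\in I\rangle\in M$ with each $d_i\subseteq D_i$ predense below $q$.
\item $\PP$ \emph{turns a proper class into a set} if some $\PP$-generic extension $M[G]$ has an element that lies in $\C\setminus M$.
\item $\PP$ \emph{densely does not turn proper classes into sets} if no notion of class forcing into which $\PP$ densely embeds turns a proper class into a set.
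\end{enumerate}
\end{definition}

\section{Formulas about the Generic Filter}

By a \emph{$G$-formula} we mean a first-order formula about the structure $\langle M,\in,G\rangle$, with parameters from $\C$. Its quantifiers range over the ground model. The forcing theorem always holds for such formulas. This is the classical argument for adding a generic predicate (see \cite{Feferman}, and \cite{Gitman} for class forcing).

\begin{lemma}\label{lem:Gformula}
For every $G$-formula $\varphi(x)$ there is a family $\langle W_x\mid x\in M\rangle$ of subclasses of $\PP$ such that, for all generic $G$, $\varphi(x)$ holds iff $G$ meets $W_x$. Hence $\varphi$ satisfies the definability lemma and the truth lemma.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, letting $x$ stand for a tuple. If $\varphi$ does not mention $G$, then $W_x$ is $\PP$ or $\emptyset$. For ``$x\in G$'' it is $\{x\}\cap\PP$. For disjunctions and existential quantifiers take unions, and for negations take $W_x^\perp$. Finally, every element of $W_x$ forces $\varphi(x)$, and $p\Vdash\varphi(x)$ iff $p\in W_x^{\perp\perp}$.
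\end{proof}

The next lemma will take the place of \cite[Theorem 4.3]{HKLNS}, of which it is a variant.

\begin{lemma}\label{lem:criterion}
If a single $G$-formula expresses $\sigma^G=\tau^G$ for all names $\sigma,\tau$ and all generic $G$, then $\PP$ satisfies the forcing theorem.
\end{lemma}

\begin{proof}
For a name or class name $\Gamma$, we have $\sigma^G\in\Gamma^G$ iff there is $\langle\tau,a\rangle\in\Gamma$ with $a\in G$ and $\sigma^G=\tau^G$. Quantifiers over $M[G]$ amount to quantifiers over names. So each first-order formula about $M[G]$ translates to a $G$-formula, and Lemma \ref{lem:Gformula} applies.
\end{proof}

We will also move names from one forcing to another, much as in \cite[Definition 4.3]{HKS}. Let $G$ and $g$ be filters on notions of class forcing $\PP$ and $\Ss$, and let $A\subseteq\PP$ be a set. A function $u\in M$ from $A$ to subsets of $\Ss$ \emph{reads $G\cap A$ from $g$} if for all $a\in A$,
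\[a\in G\iff g\cap u(a)\neq\emptyset.\]
For a $\PP$-name $\sigma$ with $\tc(\sigma)\subseteq A$, recursively define the $\Ss$-name
\[\sigma_u=\{\langle\tau_u,r\rangle\mid\exists a\,(\langle\tau,a\rangle\in\sigma\wedge r\in u(a))\}.\]
The following is immediate by induction on $\sigma$.

\begin{lemma}\label{lem:subst}
If $u$ reads $G\cap A$ from $g$ and $\tc(\sigma)\subseteq A$, then $\sigma^G=(\sigma_u)^g$.\hfill\qedsymbol
\end{lemma}

\section{The Set Decision and Set Reduction Properties}

In this section, $\Ss$ ranges over the \emph{set-sized complete subforcings} of $\PP$. These are the suborders $\Ss\in M$ that contain $\one$, agree with $\PP$ about compatibility, and whose dense subsets in $M$ are predense in $\PP$. If $G$ is $\PP$-generic, then $G\cap\Ss$ is $\Ss$-generic.

\begin{definition}[{\cite[Definitions 3.1 and 4.1]{HKS}}]
Given $q$ and $\Ss$, let $\Ss^{\parallel q}$ consist of the elements of $\Ss$ that are compatible with $q$. For $a\in\PP$, let $D_a^+$ be the set of $r\in\Ss^{\parallel q}$ such that all common extensions of $q$ and $r$ force $a\in G$, and define $D_a^-$ in the same way with $a\notin G$. We write $(*)(A,q,\Ss)$ if $D_a^+\cup D_a^-$ is dense in $\Ss^{\parallel q}$ for every $a\in A$.

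$\PP$ has the \emph{set reduction property} if for each set $A\subseteq\PP$, densely many $q$ satisfy $(*)(A,q,\Ss)$ for some $\Ss$. It has the \emph{set decision property} if this holds with $\Ss=\{\one\}$, that is, if for each such $A$, densely many $q$ decide all the statements $a\in G$ for $a\in A$.
\end{definition}

\begin{lemma}\label{lem:star}
$(*)(A,q,\Ss)$ holds iff there is $u\in M$ such that $q$ forces that $u$ reads $G\cap A$ from $G\cap\Ss$.
\end{lemma}

\begin{proof}
Assume $(*)$, and let $q\in G$ and $a\in A$. Since $D_a^+\cup D_a^-\cup(\Ss\setminus\Ss^{\parallel q})$ is dense in $\Ss$, the filter $G$ meets $D_a^+$ or $D_a^-$. In the first case $a\in G$, and in the second $a\notin G$. So $u(a)=D_a^+$ works.

Conversely, given $u$, $a\in A$ and $r_0\in\Ss^{\parallel q}$, take a generic $G$ containing $q$ and $r_0$. Some $r\le r_0$ in $G\cap\Ss$ extends an element of $u(a)$ or lies in $u(a)^\perp$. Accordingly, $r\in D_a^+$ or $r\in D_a^-$.
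\end{proof}

\begin{corollary}\label{cor:reduction}
$\PP$ has the set reduction property iff for every generic $G$, each element of $M[G]$ lies in some $M[G\cap\Ss]$. It has the set decision property iff it adds no new sets. Either property implies the forcing theorem.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:star} and the truth lemma for $G$-formulas, the set reduction property is equivalent to the following.
\begin{itemize}
\item[$(\dagger)$] For every generic $G$ and every set $A\subseteq\PP$, there are $\Ss$ and $u$ such that $u$ reads $G\cap A$ from $G\cap\Ss$.
\end{itemize}
Applying $(\dagger)$ to $A=\tc(\sigma)$ gives $\sigma^G=(\sigma_u)^{G\cap\Ss}\in M[G\cap\Ss]$. Conversely, $G\cap A$ is in $M[G]$, being the value of $\{\langle\check a,a\rangle\mid a\in A\}$. If it equals $\dot x^{G\cap\Ss}$ for an $\Ss$-name $\dot x$, then $u(a)=\{r\in\Ss\mid r\Vdash_\Ss\check a\in\dot x\}$ witnesses $(\dagger)$. The same argument with $\Ss=\{\one\}$ proves the second equivalence.

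Now assume $(\dagger)$, and let $A=\tc(\sigma)\cup\tc(\tau)$. By Lemma \ref{lem:subst}, $\sigma^G=\tau^G$ iff there are $\Ss$, $u$ and $r\in G\cap\Ss$ such that $u$ reads $G\cap A$ from $G\cap\Ss$ and $r\Vdash_\Ss\sigma_u=\tau_u$. This is a $G$-formula, so Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Approachability by projections}

\begin{definition}[{\cite[Definitions 5.1 and 5.2]{HKS}}]
Let $\Ss\in M$ be a suborder of $\PP$ containing $A\cup\{\one\}$. An order-preserving map $\pi\colon\PP\to\Ss$ is a \emph{projection respecting $A$} if
\begin{enumerate}
\item for all $p\in\PP$ and $r\le\pi(p)$ in $\Ss$, there is $p'\le p$ with $\pi(p')\le r$,
\item $\pi$ fixes $A\cup\{\one\}$ pointwise, and
\item $\pi(p)\le a$ implies $p\le a$, for all $p\in\PP$ and $a\in A$.
\end{enumerate}
$\PP$ is \emph{approachable by projections} if there is a family $\langle\pi_{A,y}\mid A,y\in M\rangle\in\C$ such that for each set $A\subseteq\PP$, some $\pi_{A,y}$ is a projection respecting $A$ into some such $\Ss$.
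\end{definition}

\begin{lemma}\label{lem:approach}
If $\PP$ is approachable by projections, then it satisfies the forcing theorem, and each element of a $\PP$-generic extension lies in a set forcing extension of $M$.
\end{lemma}

\begin{proof}
Let $G$ be generic, let $A=\tc(\sigma)\cup\tc(\tau)$, and let $\pi\colon\PP\to\Ss$ be a projection in $\C$ respecting $A$. Let $g$ be the filter on $\Ss$ generated by $\pi[G]$. By (1), the preimage of a dense open subset of $\Ss$ is dense, so $g$ is $\Ss$-generic. By (2) and (3), $g\cap A=G\cap A$. Hence $\sigma^G=\sigma^g\in M[g]$ and $\tau^G=\tau^g$.

It follows that $\sigma^G=\tau^G$ iff there are $y$, $\Ss$ and $p\in G$ such that $\pi_{A,y}\colon\PP\to\Ss$ is a projection respecting $A$ and $\pi_{A,y}(p)\Vdash_\Ss\sigma=\tau$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\section{How to keep proper classes proper}

We use pretameness only through the following form of Collection.

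\begin{lemma}\label{lem:collect}
Let $\PP$ be pretame, let $G$ be generic, and let $\langle W_i\mid i\in I\rangle$ be subclasses of $\PP$ with $I\in M$. Then there is $d\in M$ such that $G$ meets $W_i\cap d$ whenever it meets $W_i$.
\end{lemma}

\begin{proof}
Let $D_i$ be the dense class of conditions that extend an element of $W_i$ or lie in $W_i^\perp$. By pretameness and genericity, there are $q\in G$ and $\langle d_i\mid i\in I\rangle\in M$ with each $d_i\subseteq D_i$ predense below $q$. By Collection, there is a set $d$ such that for all $i$, each element of $d_i\setminus W_i^\perp$ extends an element of $W_i\cap d$. Now $G$ meets every $d_i$, and it misses $W_i^\perp$ if it meets $W_i$.
\end{proof}

The next proof combines the translation of names behind \cite[Theorem 1.12(6)]{Pretame} with the covering idea of \cite[Lemma 6.8]{HKS}.

\begin{lemma}\label{lem:proper}
If $\PP$ is pretame and satisfies the forcing theorem, then it densely does not turn proper classes into sets.
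\end{lemma}

\begin{proof}
Let $\pi\colon\PP\to\PP'$ be a dense embedding, let $H$ be $\PP'$-generic, and let $G=\pi^{-1}[H]$. Suppose that $X=\sigma^H\in\C$. A condition $a\in\tc(\sigma)$ lies in $H$ iff $G$ meets $W_a=\{p\mid\pi(p)\le a\}$. With $d$ as in Lemma \ref{lem:collect}, the function $u(a)=W_a\cap d$ reads $H\cap\tc(\sigma)$ from $G$. So $X=\rho^G$ for the $\PP$-name $\rho=\sigma_u$.

Apply Lemma \ref{lem:collect} again, to the classes $W_\tau=\{p\mid\exists x\ p\Vdash\tau=\check x\}$ for $\tau\in\dom(\rho)$, to obtain a set $e$. By Replacement,
\[B=\{x\mid\exists\tau\in\dom(\rho)\,\exists p\in e\cap\PP\ \ p\Vdash\tau=\check x\}\]
is a set. Each element of $X$ lies in $M$ and equals $\tau^G$ for some $\tau\in\dom(\rho)$. By the truth lemma, $G$ meets $W_\tau$, so it meets $W_\tau\cap e$, and thus $\tau^G\in B$. Hence $X\subseteq B$, and $X\in M$ by Separation.
\end{proof}

\begin{corollary}
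If $\PP$ has the set decision or the set reduction property, or is approachable by projections, then it does not turn a proper class into a set.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:reduction} and Lemma \ref{lem:approach}, each element of $M[G]$ lies in a set forcing extension of $M$. Set forcings are pretame and satisfy the forcing theorem, so Lemma \ref{lem:proper} applies to them.
\end{proof}

The second hypothesis of Lemma \ref{lem:proper} is redundant, by a theorem of Stanley \cite{Stanley}. We keep his idea of using set-sized witnesses, as presented in \cite[Theorem 2.4]{Pretame} and adapted to symmetric systems in \cite{HPS}. Working with a fixed generic filter shortens the argument.

\begin{lemma}[Stanley]\label{lem:stanley}
If $\PP$ is pretame, then it satisfies the forcing theorem.
\end{lemma}

\begin{proof}
Let $G$ be generic. For a relation $R$ on names, let $\sigma\,R^+\,\tau$ say that for each $\langle\sigma',a\rangle\in\sigma$ with $a\in G$ there is $\langle\tau',b\rangle\in\tau$ with $b\in G$ and $\sigma'\,R\,\tau'$, and that conversely for each such $\langle\tau',b\rangle$ there is such a $\langle\sigma',a\rangle$. If $R$ is equality of $G$-values on $\dom(\sigma)\times\dom(\tau)$, then $\sigma\,R^+\,\tau$ just says that $\sigma^G=\tau^G$.

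Let $N$ range over sets of names such that $\dom(\sigma)\subseteq N$ for all $\sigma\in N$. A \emph{table} on $N$ is a function $u\in M$ from $N\times N$ to subsets of $\PP$. Write $\sigma\,R_u\,\tau$ if $G$ meets $u(\sigma,\tau)$, and call $u$ \emph{correct} if $R_u$ and $R_u^+$ agree on $N\times N$. By induction on names, $u$ is correct iff $R_u$ is equality of $G$-values on $N$. Let $\sigma\,E\,\tau$ be the $G$-formula ``$\sigma\,R_u\,\tau$ for some correct table $u$''. By Lemma \ref{lem:criterion}, it suffices to show that every $N$ carries a correct table.

We use induction on the supremum $\alpha$ of the name ranks of elements of $N$. By the inductive hypothesis, $E$ is equality of $G$-values on names of rank less than $\alpha$. So $E^+$ is equality of $G$-values on $N$. Lemma \ref{lem:Gformula} provides classes $W_{\sigma,\tau}$ for the $G$-formula $\sigma\,E^+\,\tau$. Applying Lemma \ref{lem:collect} to those with $\sigma,\tau\in N$ yields a set $d$ such that $u(\sigma,\tau)=W_{\sigma,\tau}\cap d$ is a correct table on $N$.
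\end{proof}

\section{How to make a proper class a set}

Assume for now that every set is countable in $M$, so that $\Pow(\omega)^M$ is a proper class. The forcing $\QQ$ of \cite[Section 7]{HKS} consists of the partial functions in $M$ from $\omega\times\omega$ to $2$ whose domain meets only finitely many columns $\{i\}\times\omega$, ordered by reverse inclusion. Let $c_{i,k}$ be the condition $\{\langle\langle i,k\rangle,1\rangle\}$. Given a generic filter $G$, let $g_i=\{k\mid c_{i,k}\in G\}$.

\begin{lemma}[{\cite[Lemma 7.1]{HKS}}]\label{lem:reals}
For every $\QQ$-generic $G$, we have $\{g_i\mid i<\omega\}=\Pow(\omega)^M$, and this is an element of $M[G]$.
\end{lemma}

\begin{proof}
For each $i$, densely many conditions are total on column $i$, so $g_i\in M$. For each $x\in\Pow(\omega)^M$, densely many conditions have the characteristic function of $x$ as a column. Finally, $\dot g_i=\{\langle\check k,c_{i,k}\rangle\mid k<\omega\}$ names $g_i$, so $\{\langle\dot g_i,\one\rangle\mid i<\omega\}$ names $\Pow(\omega)^M$.
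\end{proof}

As in \cite{HKLNS} and \cite{HKS}, we refute the forcing theorem by extracting a truth predicate from it. The sets $T(a)$ that we use for this are a form of the Fra\"iss\'e-Hintikka types of model theory (see \cite[Section 3.3]{Hodges}).

\begin{theorem}\label{thm:failure}
Suppose that every set is countable in $M$. If $\QQ$ satisfies the definability lemma for ``$v_0=v_1$'' over $\MM$, then $\C$ contains the satisfaction relation of $\langle M,\in\rangle$. In particular, if $\C$ consists of the classes definable over $M$, then $\QQ$ does not satisfy the forcing theorem.
\end{theorem}

\begin{proof}
The last sentence follows from the one before it by Tarski's theorem. Let $\Ar$ be the model of second-order arithmetic with numbers $\omega$ and reals $\Pow(\omega)^M$. We show below that the collection of sentences with parameters that are true in $\Ar$ belongs to $\C$.

This suffices, by the usual coding (see \cite[Section VII.3]{Simpson}). A code is a well-founded extensional relation on a subset of $\omega$ with a distinguished point, and it stands for the image of that point under the transitive collapse. By our assumption, the codes in $M$ stand for exactly the elements of $M$. Being a code is expressible in $\Ar$, and so are equality and membership of coded sets, by means of isomorphisms. Relativizing quantifiers to codes thus translates statements about $M$ effectively into statements about $\Ar$.

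Consider a sentence $\varphi=\mathsf Q_1v_1\cdots\mathsf Q_nv_n\,\psi$ of second-order arithmetic in prenex form, with parameters from $\Ar$. Let $\alpha_0,\dots,\alpha_{m-1}$ be the atomic subformulas of $\psi$. Each of them is an equation or inequality between number terms, or says that a number term belongs to a real. For an assignment $a$ of values to $v_1,\dots,v_j$, define
\[T(a)=\begin{cases}
\{l<m\mid\Ar\models\alpha_l[a]\}&\text{if }j=n,\\
\{T(a^\frown b)\mid b\text{ is a possible value of }v_{j+1}\}&\text{if }j<n.
\end{cases}\]
Then $t_0=T(\emptyset)$ is hereditarily finite, and $\varphi$ holds in $\Ar$ iff
\begin{equation}\label{eq:read}
\mathsf Q_1t_1\in t_0\ \cdots\ \mathsf Q_nt_n\in t_{n-1}\ \bigl(\psi\text{ is true when exactly the }\alpha_l\text{ with }l\in t_n\text{ are true}\bigr).
\end{equation}
Checking \eqref{eq:read} is a finite computation, so it remains to define $t_0$ from $\varphi$ within $\MM$.

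Given a generic $G$, a sequence $s\in\omega^j$ determines an assignment $s^G$, in which $v_h$ has the value $s_h$ if it is a number variable, and the value $g_{s_h}$ if it is a real variable. We define names $\nu_s$ with $\nu_s^G=T(s^G)$ for all $G$.
\begin{itemize}
\item Let $j=n$. If $\alpha_l$ contains a real variable, then $\alpha_l[s^G]$ says that $k\in g_i$, for numbers $i$ and $k$ computed from $s$. In this case, put $\langle\check l,c_{i,k}\rangle$ into $\nu_s$. Otherwise $\alpha_l[s^G]$ does not depend on $G$, and we put $\langle\check l,\one\rangle$ into $\nu_s$ if it is true.
\item For $j<n$, let $\nu_s=\{\langle\nu_{s^\frown i},\one\rangle\mid i<\omega\}$. This has the right value by Lemma \ref{lem:reals}.
\end{itemize}
The map $\varphi\mapsto\nu_\emptyset$ is definable over $M$, and $t_0$ is the unique $t\in V_\omega$ with $\one\Vdash\nu_\emptyset=\check t$. By the definability lemma, the map $\varphi\mapsto t_0$ is in $\C$, as required.
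\end{proof}

\begin{remark}
The proof in \cite{HKS} also ends with Tarski's theorem, and so concerns definable classes. Some restriction on $\C$ is necessary, as one expects from \cite{Antos} and \cite{GHHSW}. Let $N$ be a countable transitive model of $\ZFC$, let $M=H(\omega_1)^N$, and let $\C=\Pow(M)^N$. Then $\QQ$ is a set forcing in $N$, with the same generic filters over $N$ as over $\MM$, and the atomic forcing relation of $N$ restricts to an element of $\C$. By Lemma \ref{lem:criterion}, $\QQ$ satisfies the forcing theorem over $\MM$.
\end{remark}

We now let $\MM$ be any model of $\GBC^-$ in which the power set axiom fails. This includes the case of a largest cardinal $\kappa$, since $\Pow(\kappa)^M$ is then a proper class by Cantor's theorem. The idea of adjoining set-many conditions in order to name a power class is taken from \cite[Lemma 7.3]{HKS}. The recursion is a combinatorial counterpart of the collapsing argument in \cite[Lemma 2.7]{Pretame}.

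\begin{lemma}\label{lem:nonpretame}
Suppose that $\MM\models\GBC^-$, that $K\in M$, and that $\PP$ is not pretame. Then $\PP$ is a dense suborder of a notion of class forcing $\PP'$ such that $\Pow(K)^M\in M[H]$ for some $\PP'$-generic $H$.
\end{lemma}

\begin{proof}
Let $p$ and $\langle D_i\mid i\in I\rangle$ witness that $\PP$ is not pretame. Strengthening $p$, we may assume that $p\neq\one$. Go through all pairs $\langle q,y\rangle$ with $q\le p$ and $y\in\Pow(K)^M$ along the global well-order. For each of them, choose the least \emph{index} $i(q,y)\in I$ and condition $r(q,y)$ such that
\begin{itemize}
\item $r(q,y)\le q$ and $r(q,y)\in D_{i(q,y)}$, and
\item $r(q,y)$ is incompatible with all conditions chosen earlier with the same index.
\end{itemize}
This is possible. The earlier choices with index $i$ form a set $d_i\subseteq D_i$, and $\langle d_i\mid i\in I\rangle\in M$. So some $d_i$ is not predense below $q$, and we can extend $q$ into $d_i^\perp$ and then into $D_i$.

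For $i\in I$ and $k\in K$, let $U_{i,k}$ be the class of conditions that extend some $r(q,y)$ with $i(q,y)=i$ and $k\in y$. Form $\PP'$ by adjoining a new condition $c_{i,k}$ for each nonempty $U_{i,k}$, placed below $\one$, above the elements of $U_{i,k}$, and incomparable with everything else. Then $\PP$ is dense in $\PP'$. Let
\[\sigma_i=\{\langle\check k,c_{i,k}\rangle\mid k\in K,\ U_{i,k}\neq\emptyset\}\qquad\text{and}\qquad\sigma=\{\langle\sigma_i,\one\rangle\mid i\in I\}.\]

Let $H$ be $\PP'$-generic with $p\in H$. Since every common extension of $p$ and $c_{i,k}$ lies in $U_{i,k}$, we have $c_{i,k}\in H$ iff $H$ meets $U_{i,k}$. For each $i$, by incompatibility, at most one pair $\langle q,y\rangle$ has $i(q,y)=i$ and $r(q,y)\in H$. If there is such a pair, then $\sigma_i^H=y$, and otherwise $\sigma_i^H=\emptyset$. Moreover, every $y\in\Pow(K)^M$ occurs in this way, because $\{r(q,y)\mid q\le p\}$ is dense below $p$. Hence $\sigma^H=\Pow(K)^M$.
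\end{proof}

\begin{theorem}\label{thm:pretame}
Suppose that $\MM\models\GBC^-$ and that the power set axiom fails in $M$, for instance because $M$ has a largest cardinal. Then a notion of class forcing for $\MM$ is pretame if and only if it densely does not turn proper classes into sets.
\end{theorem}

\begin{proof}
A pretame $\PP$ satisfies the forcing theorem by Lemma \ref{lem:stanley} (in \cite[Theorem 7.4]{HKS}, this is a hypothesis), so Lemma \ref{lem:proper} applies. If $\PP$ is not pretame, apply Lemma \ref{lem:nonpretame} to a set $K$ for which $\Pow(K)^M$ is a proper class.
\end{proof}

The failure of the power set axiom is also all that the argument in \cite{HKS} requires of the largest cardinal, and it cannot be omitted. The rank of $\sigma^G$ is at most that of $\sigma$, so over a model with power sets no forcing turns a proper class into a set, while $\operatorname{Col}(\omega,\mathrm{Ord})$ is not pretame.

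\section{Open Questions}

In \cite[Question 8.1]{HKS}, it is asked whether the forcing theorem by itself keeps proper classes from becoming sets. By Lemma \ref{lem:reals} and the remark after Theorem \ref{thm:failure}, it does not if arbitrary collections of classes are allowed. That example leaves the first-order case untouched.

\begin{question}
If $\C$ consists of the classes definable over $M$, can a notion of class forcing satisfy the forcing theorem and turn a proper class into a set?
\end{question}

The global well-order enters the proof of Theorem \ref{thm:pretame} only through the recursion in Lemma \ref{lem:nonpretame}.

\begin{question}
Does the characterization in Theorem \ref{thm:pretame} hold over all models of $\GB^-$ that satisfy the well-ordering principle for sets but not the power set axiom?
\end{question}

\end{document}
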